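# A Short Proof That Convexity Helps Iterated Search in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf G$ be a graph of bounded degree with a set of planes in $\mathbb R^3$ at every vertex. Afshani, Nekrich, and Staals showed that, using linear space, a query point can be compared with the lower envelopes along a walk $\mathbf H$ in $O(\log n+|\mathbf H|\sqrt{\log n})$ time. Their result extends to shallow cuttings and to walks revealed one vertex at a time. We give a short proof of this theorem. The search follows a single triangle down a hierarchy of ordinary random samples, and one construction serves both paths and general graphs. For paths, it also improves the query time from $O(\log n\log\log n+|\mathbf H|\log\log n)$ to $O(\log n+|\mathbf H|\log\log n)$.

## 1 Introduction

In iterated search, the same question is put to many data sets. The data sets sit at the vertices of a bounded-degree *catalog graph* $\mathbf G$. A query names a point $q$ and a connected subgraph $\mathbf H$, and asks for the answer to $q$ at every vertex of $\mathbf H$. If one search costs $O(\log n)$, then independent searches cost $O(|\mathbf H|\log n)$. The aim is to do better while keeping the space linear.

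### 1.1 Fractional Cascading in 1D and 2D

For predecessor search, the fractional cascading of Chazelle and Guibas [8] achieves $O(\log n+|\mathbf H|)$ time. For planar point location, Chazelle and Liu [9] proved that a comparable bound needs almost quadratic space on a pointer machine. Two ways around this obstacle are known. Chan and Zheng [6] allow quadratic space. Afshani and Cheng [1] restrict the subdivisions to be axis-aligned and obtain $O(\log n+|\mathbf H|\sqrt{\log n})$ time with linear space.

### 1.2 Iterated Search for Lower Envelopes

Afshani, Nekrich, and Staals [2] obtained the latter bound for comparing a point with lower envelopes of planes in 3D. They applied it to halfspace maximum queries and to weighted and colored halfspace reporting.

Most of their proof concerns point location in an overlay of convex polytopes. It applies randomized inner and outer Dobkin–Kirkpatrick simplifications recursively, analyzes the resulting overlays, and bounds by a case analysis how the three-dimensional cells of consecutive overlays intersect. Paths are handled by a second point location structure. We know of no other proof.

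### 1.3 A Brief Statement of Our Results

We reprove the main theorem of [2], with a better bound for paths (Theorem 5). Our proof uses no result of [2], no three-dimensional Dobkin–Kirkpatrick hierarchy, and no decomposition of an overlay into three-dimensional cells.

**The idea.** Approximate each lower envelope from above by a nested sequence of samples. For each envelope, keep the finest approximation seen so far that is still above $q$, *even after a finer one has turned out to pass below $q$*. The region under all these approximations is convex and only shrinks as the search proceeds. It is therefore enough to remember one triangle of its boundary above $q$. The few planes that pass below the three corners of this triangle determine the next step.

**What is borrowed.** From [2] we keep the outer framework: one structure per neighborhood of $\mathbf G$, light and heavy vertices, anchor triangles, and a descent through a hierarchy with a brute-force structure at every step. The count in Lemma 9 is a planar form of their overlay bound. A similar use of neighborhoods appears in [1]. Hierarchies of random samples are classical [10, 13, 17]. The triangulation in Lemma 8 is the planar Dobkin–Kirkpatrick hierarchy [11], whose low stabbing number is also the basis of [7]. Saving space with planar separators goes back at least to Aggarwal, Hansen, and Leighton [3].

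## 2 Preliminaries

The third coordinate is vertical, and logarithms are to base 2. For a point or a triangle $\tau$, let $\tau^\downarrow$ be the set of points on or vertically below $\tau$. The *conflict list* $\Diamond(H,X)$ consists of the planes of $H$ that meet $X$, and the *level* of a point $q$ is $|\Diamond(H,q^\downarrow)|$. A point *violates* a non-vertical plane if it lies strictly above that plane.

To avoid unbounded triangles, we fix a horizontal triangle $\Omega$ such that $\Omega^\downarrow$ contains every query. As usual, this can be done symbolically: give $\Omega$ the corners $(-\omega,-\omega,\omega)$, $(2\omega,-\omega,\omega)$, $(-\omega,2\omega,\omega)$, and evaluate every test as $\omega\to\infty$.

For a finite set $R$ of non-vertical planes, let
$$P(R)=\{p\in\Omega^\downarrow : p\text{ violates no plane of }R\}.$$
A *polytope* always means a set of this form. It is closed, convex, and downward closed, and has complexity $O(1+|R|)$. An intersection of polytopes is a polytope. By *facets* we mean only the non-vertical ones, which form the upper boundary. A *triangulation* of a polytope is obtained by cutting its facets along diagonals.

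Height above a plane is an affine function, so its maximum over $\tau^\downarrow$ is attained at a corner of $\tau$. This gives the following.

**Observation 1** ([4]). *Let $\tau$ be a triangle. A plane that meets $\tau^\downarrow$ passes through or below a corner of $\tau$. A plane violated by a point of $\tau^\downarrow$ is violated by a corner of $\tau$.*

We rely on three standard results.

**Lemma 2** (shallow cuttings [16, 4, 5]). *Let $H$ be a set of planes in general position and let $1\le k\le |H|$. There is a set $S$ of $O(|H|/k)$ planes such that $P(S)$ contains every point of $\Omega^\downarrow$ of level at most $k$, and contains only points of level $O(k)$.*

A *$k$-shallow cutting* of $H$ is a triangulation of $P(S)$ in which each triangle $\sigma$ stores $\Diamond(H,\sigma^\downarrow)$. For $k>|H|$ we take $S=\emptyset$, and for $k=0$ we take $S=H$. By Observation 1, each list has $O(k+1)$ planes, and the whole cutting has size $O(1+|H|)$. We assume that the input planes are in general position only for the sake of these size bounds.

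**Lemma 3** (point location).

*(a) [12] Any $s$ planes can be stored in $s^{O(1)}$ space so that the face of their arrangement, of any dimension, that contains a query point is found in $O(\log(s+2))$ time.*

*(b) [14] Any $s$ triangles of a planar triangulation can be stored in $O(s)$ space so that, in $O(\log(s+2))$ time, we find one that contains a query point or learn that there is none.*

We apply (b) to triangles of a polytope by projecting them vertically.

**Lemma 4** (separators [15]). *For $x\ge1$, every planar graph with $s$ vertices has a set of $O(s/x)$ vertices whose removal leaves components with at most $x^2$ vertices each.*

We can now state the problem of [2].

**Problem (LEIS3D).** The input is a graph $\mathbf G$ of constant degree, a set $H_v$ of planes for each vertex $v$, and a parameter $k\ge0$. Its total size is $n$. The data structure has to store a $k$-shallow cutting $\mathcal C_v$ of each $H_v$. Given a point $q$ and a connected subgraph $\mathbf H$, it must do one of the following for each $v\in\mathbf H$:

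1. return a triangle $\tau$ with $q\in\tau^\downarrow$, together with pointers to $O(1)$ conflict lists of $\mathcal C_v$ whose union contains $\Diamond(H_v,\tau^\downarrow)$; or
2. correctly report that $q$ has level greater than $k$ in $H_v$.

In the *on-demand* version, $\mathbf H$ is a walk of $|\mathbf H|$ vertices, and each vertex must be answered before the next is revealed. A connected subgraph given in advance reduces to this case by depth-first traversal. In the *anchored* version, $\tau$ must belong to a set of triangles stored explicitly for $v$.

**Theorem 5.** *The on-demand LEIS3D problem, even in its anchored version, can be solved with $O(n)$ space and query time*

*(i) $O(\log n+|\mathbf H|\log\log n)$ if $\mathbf G$ is a path, and*

*(ii) $O(\log n+|\mathbf H|\sqrt{\log n})$ if $\mathbf G$ is any graph of constant degree.*

Both bounds are worst-case and hold on a pointer machine with real arithmetic. As in the theorem of [2], no bound on the preprocessing time is claimed.

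## 3 Building the Tools

We first locate a point in many polytopes at once, with a space overhead that is polynomial in their number. We then show how to remove this overhead, and finally put the two tools together.

### 3.1 Point Location in Many Polytopes

**Lemma 6** (simultaneous location). *Let $m\ge2$ be an integer. Let $R_1,\dots,R_\mu$, with $\mu\le m$, be nonempty sets of planes of total size $N\le2^m$. For an absolute constant $c$, there is a data structure of size $O(Nm^c)$ with the following properties.*

1. *Given $q\in\Omega^\downarrow$, it finds in $O(\log N+\log m)$ time a stored triangle $\tau$, the* anchor*, such that $q\in\tau^\downarrow$ and $\tau$ lies in every $P(R_i)$ that contains $q$.*
2. *Afterwards, given any $i$, it takes $O(\log m)$ time either to confirm that $q\in P(R_i)$ or to return a plane of $R_i$ that $q$ violates.*

#### 3.1.1 Samples and Triangulations

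The two ingredients are well known. We include their proofs.

**Lemma 7.** *Every set $R$ of at most $2^m$ planes has a subset $R'$ with $|R'|\le|R|/m$ such that each point of $P(R')$ violates $O(m^2)$ planes of $R$.*

*Proof.* Let $\gamma$ be a large constant. If $|R|\le\gamma m^2$, take $R'=\emptyset$. Otherwise, draw $\lfloor|R|/m\rfloor\ge|R|/(2m)$ planes of $R$ independently and uniformly. The set of planes violated by a point takes $O(|R|^3)=O(8^m)$ different values. The sample misses any one such set of more than $\gamma m^2$ planes with probability at most $e^{-\gamma m/2}$. By the union bound, some sample hits all these large sets. ∎

**Lemma 8.** *A convex polygon $\Phi$ with $s$ vertices can be triangulated by diagonals so that every open region $\varphi\subset\Phi$ bounded by $e$ segments meets $O(e\log s)$ triangles.*

*Proof.* Start with the boundary chain through all $s$ vertices. Given a chain with at least two edges, output the triangle spanned by its two endpoints and its middle vertex, and recurse on the two halves. The recursion has depth $O(\log s)$.

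A line that meets a triangle also meets its chain, because the chain is connected and contains all three corners. A line meets at most four edges of $\Phi$, and chains of equal depth share no edge. Hence a line meets $O(\log s)$ triangles.

Finally, all corners lie on $\partial\Phi$ and thus outside $\varphi$. So a triangle that meets $\varphi$ meets one of its $e$ boundary segments. ∎

For every polytope $K$, fix a triangulation $\mathcal T(K)$ by applying Lemma 8 to each facet. The polytopes below are defined by at most $2^m$ planes, so the bound of Lemma 8 becomes $O(em)$.

#### 3.1.2 Proof of Lemma 6 (Simultaneous Location)

**The hierarchy.** Let $t=\lfloor\log_m N\rfloor+1\le m+1$. Starting from $R_i$ and applying Lemma 7 $t$ times, we obtain
$$R_i=R_i^t\supset R_i^{t-1}\supset\dots\supset R_i^0=\emptyset,$$
where the last set is empty because $m^t>N$. Write $P_i^j=P(R_i^j)$. Then $\Omega^\downarrow=P_i^0\supset P_i^1\supset\dots\supset P_i^t$, and each point of $P_i^j$ violates $O(m^2)$ planes of $R_i^{j+1}$.

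**The states.** The *$j$-type* of a point $q$ is the vector $a=(a_1,\dots,a_\mu)$ in which $a_i$ is the largest index in $\{0,\dots,j\}$ with $q\in P_i^{a_i}$. The point $q$ lies in the polytope
$$K(a)=\bigcap_i P_i^{a_i}.$$
A *$j$-state of $q$* is a pair $(a,\tau)$, where $a$ is the $j$-type of $q$ and $\tau\in\mathcal T(K(a))$ satisfies $q\in\tau^\downarrow$. Every point has a $j$-state, and the only $0$-state is $((0,\dots,0),\Omega)$. We show that there are few states and that it is cheap to pass from one to the next.

**Lemma 9.** *For each $j$, the points of $\Omega^\downarrow$ have $O(Nm^7)$ different $j$-states in total.*

*Proof.* Let $\mathcal P$ be the family of all $O(m^2)$ polytopes in the hierarchy. On every facet $\Phi$ of every $P\in\mathcal P$, draw the boundaries of the convex, possibly degenerate, polygons $\Phi\cap P'$ for all $P'\in\mathcal P$. They cut $\Phi$ into open *regions*, and the $j$-type is constant on each region.

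For fixed $P$ and $P'$, the nonempty polygons $\Phi\cap P'$ are faces of $P\cap P'$, so they have $O(N)$ edges in total. We therefore draw $O(Nm^4)$ segments. By convexity, each of the $O(m^2)$ boundaries drawn on a facet cuts a given segment $O(1)$ times. Hence the regions have $O(Nm^6)$ boundary edges in total.

Now let $(a,\tau)$ be a $j$-state of $q$, and let $p$ be the point of $\tau$ on or vertically above $q$. All points of $\tau$ near $p$ have $j$-type $a$. Indeed, they lie in $K(a)$, and a polytope that misses $q$ also misses a neighborhood of $p$, since it is closed and downward closed. The triangle $\tau$ lies in a facet of some $P_i^{a_i}$, so it meets a region $\varphi$ of that facet whose type is $a$.

The region $\varphi$ determines $a$, and it lies in the facet of $K(a)$ that contains $\tau$. By Lemma 8, if $\varphi$ has $e$ edges, then there are only $O(em)$ choices for $\tau$. Summing over all regions proves the lemma. ∎

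**Lemma 10.** *For every $j$-state $(a,\tau)$ with $j<t$, there is a structure of size $m^{O(1)}$ that does the following in $O(\log m)$ time. Given a point $q$ with this state, it finds a $(j+1)$-state $(a',\tau')$ of $q$. It also finds a stored table that contains, for every $i$ with $a_i=a'_i=j$, a plane of $R_i$ violated by $q$.*

*Proof.* Call $i$ *active* if $a_i=j$. For active $i$, let $L_i$ be the set of planes of $R_i^{j+1}$ violated by some corner of $\tau$. The corners lie in $P_i^j$, so $|L_i|=O(m^2)$, and the union $L$ of these sets has $O(m^3)$ planes. By Observation 1, no point of $\tau^\downarrow$ violates a plane of $R_i^{j+1}\setminus L_i$.

*Finding $a'$.* Locate $q$ in the arrangement of $L$ by Lemma 3(a). If $i$ is not active, then $a'_i=a_i$. If $i$ is active, then $a'_i=j$ when $q$ violates a plane of $L_i$, and $a'_i=j+1$ otherwise. So the face containing $q$ determines $a'$, and we store the table of violated planes with this face.

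*Finding $\tau'$.* We have $K(a')\subset K(a)$, and $\tau$ lies on the upper boundary of $K(a)$. Hence the part of $K(a')$ over the projection of $\tau$ is
$$K(a')\cap\tau^\downarrow=\{p\in\tau^\downarrow: p\text{ violates no plane of any }L_i\text{ with }a'_i=j+1\}.$$
This set is bounded by $O(m^3)$ planes. Its upper boundary therefore consists of convex polygons with $O(m^3)$ edges in total, each lying in a facet of $K(a')$.

By Lemma 8, the interiors of these polygons meet $O(m^4)$ triangles of $\mathcal T(K(a'))$. These closed triangles cover the polygons, so one of them lies on or above $q$. With each face of the arrangement we store its $O(m^4)$ triangles by Lemma 3(b), and one planar point location yields $\tau'$. ∎

**The data structure.** For every $j\le t$ and every $j$-state, we keep a record containing $a$, $\tau$ and, if $j<t$, the structure of Lemma 10. Every pair $(a',\tau')$ in that structure that is a $(j+1)$-state points to its own record. Vectors and tables are stored as balanced search trees indexed by $i$. By Lemmas 9 and 10, the total size is $Nm^{O(1)}$.

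**The query.** Start at the $0$-state and apply Lemma 10 $t$ times, keeping the $t$ tables found in a search tree indexed by $j$. This takes $O(t\log m)=O(\log N+\log m)$ time and ends at a $t$-state $(a,\tau)$ of $q$.

We have $q\in P(R_i)$ exactly when $a_i=t$, and in that case $\tau\subset K(a)\subset P(R_i)$. So $\tau$ is a valid anchor. If instead $a_i=j<t$, then the table found in the step from $j$ to $j+1$ contains a plane of $R_i$ violated by $q$. Looking up $a_i$, this table, and its entry takes $O(\log m)$ time. This proves Lemma 6. ∎

### 3.2 Shrinking a Polytope

To reach linear space, we apply Lemma 6 to polytopes with far fewer facets that lie inside the given ones. The next lemma handles the queries that fall outside such an inner polytope.

**Lemma 11.** *Let $\mathcal C$ be a triangulation of a polytope $P$ with $s\ge x\ge2$ triangles. There is a nonempty set $F$ of $O(s/x)$ planes with $P(F)\subset P$, and a structure of size $O(s)$, with the following property. Given $q\in\Omega^\downarrow$ and a plane $f\in F$ that $q$ violates, in $O(\log x)$ time we can find $\sigma\in\mathcal C$ with $q\in\sigma^\downarrow$ or decide that $q\notin P$.*

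*Proof.* Consider the planar graph formed by the vertices and edges of $\mathcal C$. Let $Z$ consist of the separator given by Lemma 4, all vertices of degree greater than $x$, and the three vertices on the vertical edges of $\Omega^\downarrow$. Then $|Z|=O(s/x)$. Let $F$ consist of the planes of the facets of the upper hull of $Z$. Since $P$ is convex and downward closed, $P(F)\subset P$.

For each component of the graph minus $Z$, call the set of triangles with a corner in that component its *pocket*. A pocket has at most $x^3$ triangles. The pockets are disjoint, because the corners of a triangle are pairwise adjacent. We store each pocket by Lemma 3(b), using $O(s)$ space in total.

Fix $f\in F$. The vertices strictly above $f$, if any, induce a connected subgraph. Indeed, as in the simplex method, each of them is joined by a path of increasing height above $f$ to the face of $P$ on which this height is largest, and that face is connected. None of these vertices is in $Z$, so they all lie in one component. Hence a single pocket contains every triangle that has a point strictly above $f$. We store a pointer from $f$ to this pocket, which we take to be empty if no vertex is above $f$.

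If $q$ violates $f$ and $q\in P$, then a triangle of $\mathcal C$ on or above $q$ has a point strictly above $f$, so it belongs to this pocket. One planar point location in the pocket, followed by a comparison of heights, answers the query. ∎

### 3.3 Solving LEIS3D

*Proof of Theorem 5.* Let $\mathcal N_\ell(u)$ be the set of vertices of $\mathbf G$ within distance $\ell$ of $u$. Choose integers $\ell\ge1$ and $m\ge\log n$ such that $|\mathcal N_\ell(u)|\le m$ for all $u$. Put $x=m^{c+2}$, where $c$ is the constant of Lemma 6. We may assume that $n$ exceeds any fixed constant.

**The data structure.** Store a $k$-shallow cutting $\mathcal C_v$ for every $v$, and let $P_v$ be the polytope that it triangulates. Call $v$ *light* if $\mathcal C_v$ has fewer than $x$ triangles, and *heavy* otherwise. For light $v$, store $\mathcal C_v$ by Lemma 3(b). For heavy $v$, apply Lemma 11 to obtain a set $F_v$ and its structure. Note that $\sum_v|F_v|=O(n/x)$, which is at most $n\le 2^m$.

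For every $u$ such that $\mathcal N_\ell(u)$ contains a heavy vertex, build the structure $D_u$ of Lemma 6 on the sets $F_v$ of the heavy vertices $v\in\mathcal N_\ell(u)$, indexed by the names of these vertices.

Let $\tau$ be an anchor of $D_u$, and let $v$ be one of these vertices with $\tau\subset P(F_v)$. Each corner of $\tau$ lies in $P_v$, and hence on or below a triangle of $\mathcal C_v$. We store pointers to these three triangles with $\tau$, in a search tree indexed by $v$. By Observation 1, their conflict lists together contain $\Diamond(H_v,\tau^\downarrow)$.

**The query.** Split the walk, as it is revealed, into blocks of $\ell$ consecutive vertices. At the first vertex $u$ of a block, locate $q$ in $D_u$, if $D_u$ exists, and obtain an anchor $\tau$. Every vertex $v$ of the block lies in $\mathcal N_\ell(u)$ and is answered as follows.

1. If $v$ is light, locate $q$ directly in $\mathcal C_v$.
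2. If $v$ is heavy and $D_u$ confirms that $q\in P(F_v)$, return $\tau$ and the three conflict lists stored for $v$.
3. Otherwise, $D_u$ supplies a plane of $F_v$ that $q$ violates, and we apply Lemma 11.

Cases 1 and 3 have two possible outcomes. If we find $\sigma\in\mathcal C_v$ with $q\in\sigma^\downarrow$, we return $\sigma$ and its conflict list. Otherwise $q\notin P_v$, so the level of $q$ exceeds $k$. Every triangle returned for $v$ is either in $\mathcal C_v$ or an anchor stored with an entry for $v$, as the anchored version requires.

**The query time.** Each block costs $O(\log n+\log m)$ for the search in $D_u$. Each vertex costs a further $O(\log m+\log x)=O(\log m)$. The total is
$$O\!\left(\log n+|\mathbf H|\Big(\log m+\frac{\log n}{\ell}\Big)\right).$$
For a path, take $\ell=\lceil\log n\rceil$ and $m=2\ell+1$, which gives (i). For maximum degree $d=O(1)$, take $\ell=\lceil\sqrt{\log n}\rceil$ and $m=\max\{(d+1)^\ell,\lceil\log n\rceil\}$, which gives (ii).

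**The space analysis.** The shallow cuttings, the structures at light vertices, and the structures of Lemma 11 take $O(n)$ space. Let $N_u$ be the total size of the sets stored in $D_u$. Together with the $O(m)$ pointers per anchor, $D_u$ takes $O(N_um^{c+1})$ space. Every vertex lies in at most $m$ neighborhoods, so $\sum_uN_u\le m\sum_v|F_v|=O(mn/x)$. All the structures $D_u$ therefore take $O(m^{c+2}n/x)=O(n)$ space. ∎

## 4 An Application

Theorem 5 can replace the main theorem of [2] in all the applications given there. The better bound for paths removes a factor of $\log\log n$ from the first term in their linear-space result for colored reporting.

**Corollary 12.** *A set of $n$ points in general position in $\mathbb R^3$, colored with $g$ colors, can be stored in $O(n)$ space so that the colors occurring in a non-vertical query halfspace are reported in $O(\log n+g\log\log n)$ time.*

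*Proof.* By duality, with one structure for upper halfspaces and one for lower halfspaces, it suffices to find the colors that have a plane through or below a point $q$. Place the $g$ color classes on a path, apply Theorem 5(i) with $k=0$, and walk along the whole path. For each color, we either learn that $q$ has positive level, or receive $O(1)$ lists of constant size that contain every plane through or below $q$. In the latter case we test these planes directly. ∎
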